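# The Optimal Utility–Delay Tradeoff in General Stochastic Networks, Without Dropping Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Moeller, Neely and Krishnamachari showed that LIFO-Backpressure comes within $O(1/V)$ of the optimal cost, with delay $O(\log^2V)$ for all but a small fraction of the packets. They assume that the dual function has a unique, sharp maximum. Under the same hypotheses we obtain average delay $O(\log V)$ over *all* packets, using no statistics and no learning phase. This order is optimal.

We then remove both hypotheses on the dual. Let $\omega(u)$ be the radius of the set of $u$-optimal Lagrange multipliers. In every network of their model, cost gap $\varepsilon$ is attainable with average backlog $O\big(\int_0^1\omega(u)(\varepsilon+u)^{-2}du\big)$. For networks with nondegenerate randomness we prove a matching lower bound whenever $\omega$ has power-law order, as it does for all subanalytic data. In particular, quadratic dual growth gives backlog $O(\varepsilon^{-1/2})$, the Berry–Gallager order, with no logarithmic factor.

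## 1. Model and previous results

### The model

We use the model of [1]. The network state $S(t)$ is a finite, irreducible, aperiodic Markov chain with transition matrix $P$ and stationary law $\pi$. After observing $S(t)=s$, the controller chooses an action $x$ from a compact set $X_s$. The action determines a cost $f(s,x)$, arrivals $A(s,x)\in[0,\delta]^r$ and services $\mu(s,x)\in[0,\delta]^r$. These functions are known and continuous in $x$. We have $|f|\le\delta$, and we take $\delta\ge1$.

Write $d=A-\mu$. The $r$ queues start empty and follow
$$q_j(t+1)=[q_j(t)-\mu_j(t)]^++A_j(t).$$
As in [1], we always assume *slackness*: some stationary randomized rule makes the mean of every $d_j$ at most $-\eta<0$.

Policies may be randomized and history dependent, but they do not see the future. For a process $y$, put $\bar y=\limsup_T T^{-1}\sum_{t<T}\mathbb E\,y(t)$. We write $\bar q$ for this average of $\|q(t)\|_1$. Let $f^*$ be the infimum of $\bar f$ over policies with $\bar q<\infty$. The optimal tradeoff is
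$$B^*(\varepsilon)=\inf\{\bar q:\ \bar f\le f^*+\varepsilon\}.$$

Backlog counts every packet. When time averages exist, as is assumed in [1], Little's law bounds the mean FIFO delay at a queue with input rate $\lambda_j>0$ by $\bar q/\lambda_j$.

For $\gamma\in\mathbb R^r_+$ define
$$g_s(\gamma)=\min_{x\in X_s}\{f(s,x)+\gamma\cdot d(s,x)\},\qquad g=\sum_s\pi_sg_s .$$
Fix any maximizer $\gamma^*$ of the concave function $g$, and put $g^*=g(\gamma^*)$. With $\|\cdot\|$ the Euclidean norm, set
$$G(\gamma)=g^*-g(\gamma),\qquad \omega(u)=\max\{\|\gamma-\gamma^*\|:\ \gamma\ge0,\ G(\gamma)\le u\}.$$
The dual function used in [1] is $Vg(\cdot/V)$. The hypothesis of its main theorem is therefore
$$G(\gamma)\ge L\|\gamma-\gamma^*\|\quad\text{for all }\gamma\ge0\text{ and some }L>0. \tag{S}$$
It implies $\omega(u)\le u/L$.

Positive constants $c,C$ depend only on the network and may change from line to line. Constants $c_\varepsilon,C_\varepsilon$ may also depend on $\varepsilon$.

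### Previous results

Write $\varepsilon=1/V$. Ordinary Backpressure has cost gap $O(\varepsilon)$ and backlog $O(1/\varepsilon)$ [1, Theorem 2]. The best improvements I know of are the following.

**General networks under (S).** The main theorem of [1] gives delay $O(\log^2V)$ after excluding traffic of rate $O(V^{-\log V})$. Supittayapornpong and Neely [3] obtain delay $O(B)$ with a drop rate exponentially small in $B$. This is logarithmic delay with drop rate $O(\varepsilon)$. Without drops, Huang, Liu and Hao [4] obtain $O(\log^2V)$ for i.i.d. states by learning $\gamma^*$.

**General networks with quadratic dual growth**, meaning $\omega(u)=O(\sqrt u)$. Huang and Neely [2], and Chen, Ling and Giannakis [5], obtain $O(\sqrt V\log^2V)$.

**Special systems.**

- Berry and Gallager [6] proved the lower bound $\Omega(\sqrt V)$ for a fading link with strictly convex power cost. Neely [7] came within a logarithmic factor of it for multi-user downlinks.
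- Neely obtained the order $\log V$ for structured downlink and flow-control models [7, 8], and for ordinary Backpressure on a single link [9].
- For a single server, Vineeth and Mukherji [10] identify the regimes $\log V$, $\sqrt V$ and $V$.
- Qu and Varma [11] obtain the exact order $\sqrt V$ for a single queue with controlled arrivals.

## 2. New results

### A direct improvement of the main theorem of [1]

**Padded Backpressure.** Keep counters $z(t)\in\mathbb R_+^r$, with $z(0)=0$. In slot $t$, choose an action minimizing $Vf(S(t),x)+z(t)\cdot d(S(t),x)$. Apply it to the real queues, and set
$$z_j(t+1)=[z_j(t)+d_j(t)+1/V]^+ .$$
Running Backpressure on counters with slightly inflated arrivals is the shadow-queue idea of [12, 13]. The guarantee below is new.

**Theorem 1.** *In every network, for all sufficiently large $V$, Padded Backpressure satisfies*
$$\bar f\le f^*+C/V,\qquad \bar q\le CM,\qquad\text{where } M=V\,\omega\!\left(\frac{\log V}{V}\right).$$
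*Moreover, $\limsup_t\Pr\{q_j(t)>xM\}\le CV^{5-cx}$ for all $j$ and all $x\ge0$.*

*In particular, $\bar q=O(\log V)$ under (S), and $\bar q=O(\sqrt{V\log V})$ under quadratic dual growth.*

### The optimal order in general

Let $Z=(I-P+\mathbf 1\pi)^{-1}$ and $\kappa=\max_s\sum_{s'}|Z_{ss'}|$. Since $Z\mathbf 1=\mathbf 1$, we have $\kappa\ge1$. For $0<\varepsilon\le1$ and $y\ge0$, define
$$G_j(y)=\min\{G(\gamma):\gamma\ge0,\ \gamma_j=y\},$$
$$b_j(y)=c_0\min\{1,\ \varepsilon+G_j(y)\},\qquad c_0=\frac1{48r\kappa\delta^2}.$$

**Shaped Backpressure.** Let $\phi_j$ solve $\phi_j'=b_j(\phi_j)$ with $\phi_j(0)=0$. In slot $t$, choose an action minimizing
$$f(S(t),x)+\sum_j\phi_j(q_j(t))\,d_j(S(t),x).$$

The weight $\phi_j$ passes quickly through poor prices and slowly through nearly optimal ones. Nonlinear weights appear in [7, 14]. The equation for $\phi_j$ is an analogue of Polyak's step size [15] and of the one-dimensional Bellman equation in [16].

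**Theorem 2.** *In every network and for every $\varepsilon\in(0,1]$, Shaped Backpressure satisfies*
$$\bar f\le f^*+\varepsilon,\qquad \bar q\le C\,\Psi(\varepsilon),\qquad\text{where }\Psi(\varepsilon)=\int_0^1\frac{\omega(u)}{(\varepsilon+u)^2}\,du .$$
*A version that does not know $P$, and estimates it online, has the same guarantees.*

Lower bounds require some randomness. For example, a queue with constant arrivals and convex service cost attains $f^*$ with bounded backlog. For a function $\xi$ of the state, let
$$\operatorname{Var}_\infty(\xi)=\lim_n n^{-1}\operatorname{Var}_\pi\Big(\sum_{t<n}\xi_{S(t)}\Big).$$
We use two conditions.

- **(N) Noise.** There is $\sigma>0$ such that, for every small $u$, some $\gamma$ attaining $\omega(u)$ has $\operatorname{Var}_\infty\big(s\mapsto g_s(\gamma)-g_s(\gamma^*)\big)\ge\sigma^2\omega(u)^2$.
- **(L) Lull.** There are a vector $0\le\gamma\le\gamma^*$ and a cycle $s_1\to\dots\to s_\ell\to s_1$ of positive-probability transitions with $\sum_i[g_{s_i}(\gamma)-g_{s_i}(\gamma^*)]>0$.

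Section 7 gives simple sufficient conditions for each.

**Theorem 3.** *For all small $\varepsilon$:*

*(a) under (N), $B^*(\varepsilon)\ge c\,\omega(\varepsilon)/\varepsilon-C$;*

*(b) under (L), $B^*(\varepsilon)\ge c\log(1/\varepsilon)-C$.*

**Corollary 4.** *Suppose $\omega(u)=\Theta(u^\alpha)$ as $u\to0$. Then*
$$B^*(\varepsilon)=\begin{cases}\Theta(\log(1/\varepsilon))&\text{if }\alpha=1\text{ and (L) holds},\\ \Theta(\varepsilon^{\alpha-1})&\text{if }0\le\alpha<1\text{ and (N) holds}.\end{cases}$$
*Such an $\alpha\in[0,1]$ exists whenever the action sets and the graphs of $f,A,\mu$ are compact subanalytic sets. For arbitrary $\omega$, under (N), Theorem 2 is optimal up to a factor $O(\log(1/\varepsilon))$, in the sense that $\Psi(\varepsilon)\le C(1+B^*(\varepsilon))\log(1/\varepsilon)$.*

For general networks, the comparison is as follows. The new upper bounds drop nothing, allow Markov states, and need neither (N) nor (L).

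| Exponent | Previous upper bound | This paper (tight) |
|---|---|---|
| $\alpha=1$ | $\log^2(1/\varepsilon)$ [4]; $\log(1/\varepsilon)$ with drops [3] | $\log(1/\varepsilon)$ |
| $\alpha=1/2$ | $\varepsilon^{-1/2}\log^2(1/\varepsilon)$ [2, 5] | $\varepsilon^{-1/2}$ |
| $1/2<\alpha<1$ | $\varepsilon^{-1/2}\log^2(1/\varepsilon)$ [2] | $\varepsilon^{\alpha-1}$ |
| $0\le\alpha<1/2$ | $\varepsilon^{-1}$ | $\varepsilon^{\alpha-1}$ |

Our last result concerns the unmodified algorithm. It extends the single-link tradeoff of [9] to networks.

**Proposition 5.** *If all action sets are finite and (S) holds, then ordinary Backpressure has $\bar f\le f^*+Ce^{-cV}$ for large $V$. With $V=C\log(1/\varepsilon)$, it therefore attains gap $\varepsilon$ and backlog $O(\log(1/\varepsilon))$.*

As in [1], all results concern long-run behavior. No claim is made about convergence time.

## 3. Preliminaries

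Let $\mathbb E_t$ denote expectation given the history through the state and action of slot $t$. Write $\Delta y(t)=y(t+1)-y(t)$.

**The dual.** Each $g_s$ is $\delta$-Lipschitz in $\|\cdot\|_1$. Slackness gives $g(\gamma)\le\delta-\eta\|\gamma\|_1$, while $g(0)\ge-\delta$. Hence $\gamma^*$ exists, $|g^*|\le\delta$, and
$$G(\gamma)\ge\eta\|\gamma\|_1-2\delta. \tag{1}$$
Thus $\omega$ is finite and nondecreasing. Increasing one coordinate of $\gamma^*$ by $u/\delta$ shows that $\omega(u)\ge u/\delta$.

If $G(\gamma)>u$, then by convexity the point $\gamma^*+\frac{u}{G(\gamma)}(\gamma-\gamma^*)$ has $G\le u$. Therefore, for all $\gamma\ge0$ and $u>0$,
$$\|\gamma-\gamma^*\|\le\omega(u)\max\{1,\ G(\gamma)/u\}. \tag{2}$$
In particular, $\omega(u)/u$ is nonincreasing.

**Regret.** Since $\Delta q\ge d$ coordinatewise, every policy satisfies
$$f(t)+\gamma\cdot\Delta q(t)\ge g_{S(t)}(\gamma)\qquad\text{for all }\gamma\ge0. \tag{3}$$
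Define
$$e(t)=f(t)+\gamma^*\cdot\Delta q(t)-g_{S(t)}(\gamma^*),$$
so that $0\le e(t)\le C$.

Bounded increments give $\|q(T)\|_1^2\le2r\delta\sum_{t\le T}\|q(t)\|_1$. So if $\bar q<\infty$, then $\mathbb E\|q(T)\|_1=O(\sqrt T)$, and telescoping gives
$$\bar e=\bar f-g^*. \tag{4}$$
Hence $f^*\ge g^*$. Step 1 of Section 4 gives the reverse inequality, so $f^*=g^*$.

**The Poisson equation.** We handle Markov dependence with the standard corrector $h_s(\gamma)=\sum_{s'}Z_{ss'}g_{s'}(\gamma)$. It is $\kappa\delta$-Lipschitz in $\|\cdot\|_1$. The identity $(I-P)Z=I-\mathbf 1\pi$ gives $h_s-\sum_{s'}P_{ss'}h_{s'}=g_s-g$.

Consequently, if $w(t)$ and $w(t+1)$ are determined by the history through slot $t$, then
$$\mathbb E_t\,h_{S(t+1)}(w(t+1))-h_{S(t)}(w(t))\le g(w(t))-g_{S(t)}(w(t))+\kappa\delta\|\Delta w(t)\|_1. \tag{5}$$
Equality holds when $w$ is constant.

**Lemma 6** (a form of Hajek's lemma [17]). *Let $U$ be adapted, with $|\Delta U|\le J$. Suppose $\mathbb E_t\Delta U\le-\vartheta$ whenever $U(t)>D$, where $0<\vartheta\le J$. With $\beta=\vartheta/(2J^2)$,*
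$$\mathbb E_0\,e^{\beta U(t)}\le(1-\beta\vartheta/2)^te^{\beta U(0)}+\frac{2}{\beta\vartheta}e^{\beta(D+J)}.$$

*Proof.* Use $e^x\le1+x+x^2$ for $|x|\le1$. When $U(t)>D$, this gives $\mathbb E_te^{\beta\Delta U}\le1-\beta\vartheta/2$. Otherwise $U(t+1)\le D+J$. In both cases,
$$\mathbb E_te^{\beta U(t+1)}\le(1-\beta\vartheta/2)e^{\beta U(t)}+e^{\beta(D+J)}.$$
Iterating proves the lemma. ∎

## 4. Proof of Theorem 1

Put $w=z/V$. We omit the argument $t$ where convenient. The chosen action satisfies $f+w\cdot d=g_S(w)$, and $\|\Delta w\|_1\le C/V$.

**Step 1: cost.** The counter recursion gives
$$\Delta\frac{\|z\|^2}{2V}\le w\cdot d+\frac{\|w\|_1+C}{V}.$$
The function $\Lambda=\|z\|^2/(2V)+h_S(w)$ is bounded below. By (5) and (1), for $V\ge1/\eta$,
$$f+\mathbb E_t\Delta\Lambda\le g^*-G(w)+\frac{\|w\|_1+C}{V}\le g^*+\frac CV.$$
Telescoping gives $\bar f\le g^*+C/V$.

**Step 2: concentration of the counters.** This step extends the attraction argument of [2] to arbitrary $\omega$. Let $R=\|z-V\gamma^*\|$.

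Since $f+\gamma^*\cdot d\ge g_S(\gamma^*)$, we have $(w-\gamma^*)\cdot d\le g_S(w)-g_S(\gamma^*)$. Projection onto $\mathbb R_+^r$ is nonexpansive, so
$$\Delta(R^2)\le2V[g_S(w)-g_S(\gamma^*)]+2\sqrt r\,R/V+C.$$

Set $K=\kappa\delta\sqrt r$ and
$$Y=R^2+2V[h_S(w)-h_S(\gamma^*)]+4K^2 .$$
The middle term has absolute value at most $2KR$. Hence $(R-2K)^2\le Y\le(R+2K)^2$. It follows that $U=\sqrt Y$ satisfies
$$|U-R|\le2K,\qquad|\Delta U|\le J:=\sqrt r(\delta+1)+4K.$$
Apply (5) to $w$, and its equality case to $\gamma^*$. The state-dependent terms cancel, leaving
$$\mathbb E_t\Delta Y\le-2VG(w)+2\sqrt r\,R/V+C. \tag{6}$$

Let $\theta=(\log V)/M$. The bounds $u/\delta\le\omega(u)\le\omega(1)$ at $u=(\log V)/V$ give
$$\frac{\log V}{V\omega(1)}\le\theta\le\delta,\qquad M\ge\frac{\log V}{\delta}.$$

Suppose $U>M+2K$. Then $R>M$, so (2) gives $VG(w)\ge\theta R>\log V$. For large $V$, each of the last two terms of (6) is at most $\theta R/2$, and also $U\le2R$. By concavity of the square root,
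$$\mathbb E_t\Delta U\le\frac{\mathbb E_t\Delta Y}{2U}\le-\frac{\theta R}{2U}\le-\frac\theta4 .$$

Apply Lemma 6 with $\vartheta=\theta/4$, $D=M+2K$ and $\beta=\theta/(8J^2)$. Here $c/V\le\beta\le C$ and $\beta M=(\log V)/(8J^2)$. We obtain
$$\sup_t\mathbb E\,e^{\beta R(t)}<\infty,\qquad\limsup_t\mathbb E\,e^{\beta R(t)}\le CV^3. \tag{7}$$

**Step 3: the real queues.** We have $q_j(t+1)=\max\{q_j(t)+d_j(t),\,A_j(t)\}$. By induction,
$$q_j(t)\le\delta+\max_{0\le\tau\le t}\sum_{i=\tau}^{t-1}d_j(i).$$
The counter recursion gives $d_j(i)\le\Delta z_j(i)-1/V$. Hence
$$\sum_{i=\tau}^{t-1}d_j(i)\le z_j(t)-z_j(\tau)-\frac{t-\tau}V\le R(t)+R(\tau)-\frac{t-\tau}V .$$
The large offset $V\gamma_j^*$ has cancelled, and the padding discounts the distant past.

Put $H(t)=\max_{\tau\le t}\{R(\tau)-(t-\tau)/V\}$. Since $H(t)\ge R(t)$, we have $q_j(t)\le\delta+2H(t)$. Bounding the maximum by a sum and using (7),
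$$\limsup_t\mathbb E\,e^{\beta H(t)}\le\limsup_t\sum_{k=0}^te^{-\beta k/V}\,\mathbb E\,e^{\beta R(t-k)}\le\frac{CV^3}{1-e^{-\beta/V}}\le CV^5 .$$
Thus $\limsup_t\mathbb E\,e^{\beta q_j(t)/2}\le CV^5$.

Jensen's inequality now gives $\limsup_t\mathbb E\,q_j(t)\le C(\log V)/\beta\le CM$. Markov's inequality gives the tail bound with $c=1/(16J^2)$. ∎

## 5. Proof of Theorem 2

Each $G_j$ is $\delta$-Lipschitz, as one sees by changing only the $j$th coordinate of a minimizer. Also, $G_j(\gamma_j)\le G(\gamma)$ for every $\gamma\ge0$.

To allow for estimation, call slopes $\tilde b_1,\dots,\tilde b_r$ *admissible* if each is $1/(2\delta)$-Lipschitz and
$$b_j/4\le\tilde b_j\le4b_j .$$
The $b_j$ themselves are admissible. We analyze the rule whose weights solve $\phi_j'=\tilde b_j(\phi_j)$, $\phi_j(0)=0$, for any admissible slopes. The solutions are unique and satisfy
$$c_0\varepsilon/4\le\phi_j'\le4c_0. \tag{8}$$
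Put $w_j=\phi_j(q_j)$. The chosen action again satisfies $f+w\cdot d=g_S(w)$.

**Step 1: drift.** Let
$$m_j=\max\{|\phi_j(x)-w_j|:\ x\ge0,\ |x-q_j|\le\delta\}.$$
On this range of $x$, the Lipschitz condition gives $\phi_j'(x)\le\tilde b_j(w_j)+m_j/(2\delta)$. Hence $m_j\le\delta\tilde b_j(w_j)+m_j/2$, and so
$$m_j\le2\delta\,\tilde b_j(w_j)\le8\delta c_0(\varepsilon+G(w)). \tag{9}$$

Let $\Phi_j=\int_0^{q_j}\phi_j(x)\,dx$. Since $|\Delta q_j|\le\delta$,
$$|\Delta w_j|\le m_j,\qquad\Delta\Phi_j\le w_j\Delta q_j+\delta m_j .$$
Now $\Delta q_j=d_j+[\mu_j-q_j]^+$. If the last term is positive, then $q_j<\delta$. In that case $x=0$ is allowed in the definition of $m_j$, so $w_j\le m_j$. In all cases, therefore,
$$\Delta\Phi_j\le w_jd_j+2\delta m_j .$$

Set $\Lambda=\sum_j\Phi_j+h_S(w)$, which is bounded below by (8). Using (5), then $2+\kappa\le3\kappa$, and then (9),
$$f+\mathbb E_t\Delta\Lambda\le g(w)+3\kappa\delta\sum_jm_j\le g(w)+\tfrac12(\varepsilon+G(w)).$$
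Equivalently,
$$f+\tfrac12G(w)+\mathbb E_t\Delta\Lambda\le g^*+\tfrac\varepsilon2. \tag{10}$$
Telescoping gives $\bar f\le g^*+\varepsilon/2$. Since $f\ge-\delta$, it also gives $\overline{G(w)}\le4\delta+1$.

**Step 2: backlog.** For every $y\ge0$,
$$\frac1{\min\{1,\varepsilon+G_j(y)\}}\le1+\int_0^1\frac{\mathbf 1\{G_j(y)\le u\}}{(\varepsilon+u)^2}\,du .$$
Indeed, when $G_j(y)\le1$ the integral equals $(\varepsilon+G_j(y))^{-1}-(\varepsilon+1)^{-1}$. Otherwise the left side equals $1$.

The set $\{y:G_j(y)\le u\}$ lies within distance $\omega(u)$ of $\gamma_j^*$, so its length is at most $2\omega(u)$. Integrating over $y$,
$$q_j=\int_0^{w_j}\frac{dy}{\tilde b_j(y)}\le\frac4{c_0}\big(w_j+2\Psi(\varepsilon)\big).$$
With (1), this gives the pathwise bound
$$\|q\|_1\le C\big(1+G(w)+\Psi(\varepsilon)\big). \tag{11}$$
Since $\overline{G(w)}\le4\delta+1$ and $\Psi(\varepsilon)\ge\Psi(1)>0$, we conclude that $\bar q\le C\Psi(\varepsilon)$. This proves the theorem when $P$ is known.

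**Step 3: unknown $P$.** Let $t_k=k!$. At time $t_k$, form the empirical transition matrix $\hat P$. Throughout the epoch $[t_k,t_{k+1})$, use the Shaped Backpressure weights computed from $\hat P$. If $\hat P$ is undefined or reducible, or its dual $\hat g$ has no maximizer, act arbitrarily in that epoch.

*Accurate estimates give admissible slopes.* We have $|g_s(\gamma)|\le\delta(1+\|\gamma\|_1)$. By (1),
$$|\hat g-g|\le C\|\hat\pi-\pi\|_1(1+G).$$
Both $\pi$ and $\kappa$ depend continuously on the transition matrix near $P$. So there is $\nu=\nu(\varepsilon)>0$ such that, whenever $\hat P$ is entrywise within $\nu$ of $P$, it is irreducible and
$$\tfrac12\le\hat\kappa/\kappa\le2,\qquad|\hat g-g|\le\tfrac\varepsilon4(1+G).$$
Let $\mathcal G_k$ be the event that the estimate at time $t_k$ is within $\nu$ of $P$.

On $\mathcal G_k$, the function $\hat g$ attains its maximum, and $|\max\hat g-g^*|\le\varepsilon/4$. Hence $|\hat G-G|\le(\varepsilon+G)/2$. Minimizing over the other coordinates gives
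$$\tfrac12(\varepsilon+G_j)\le\varepsilon+\hat G_j\le\tfrac32(\varepsilon+G_j).$$
The estimated slopes also have Lipschitz constant at most $1/(48\delta)$. They are therefore admissible.

Empirical transition frequencies of a finite irreducible chain concentrate exponentially, so $\Pr(\mathcal G_k^c)\le C_\varepsilon e^{-c_\varepsilon t_k}$. (Apply Azuma's inequality to the visit counts $N_s$, using the decomposition (14) below, and to the martingales $N_{ss'}-P_{ss'}N_s$.) In particular,
$$\sum_kt_{k+1}^2\Pr(\mathcal G_k^c)<\infty. \tag{12}$$

*Queues at epoch boundaries are bounded in $L^2$.* By (8), for a suitable constant $K_\varepsilon$, the process $U=\sqrt{\Lambda+K_\varepsilon}$ satisfies
$$c_\varepsilon(1+\|q\|)\le U\le C_\varepsilon(1+\|q\|),$$
uniformly over admissible slopes. We also have $|\Delta\Lambda|\le C(1+\|q\|)$. By (1), (8) and (10), $\mathbb E_t\Delta\Lambda\le C-c_\varepsilon\|q\|$. Thus, on $\mathcal G_k$ and within epoch $k$, the process $U$ satisfies the hypotheses of Lemma 6 with constants independent of $k$.

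The epoch starts with $U\le C_\varepsilon t_k$ and lasts $kt_k$ slots. Lemma 6 therefore gives
$$\mathbb E\big[\|q(t_{k+1})\|^2;\,\mathcal G_k\big]\le C_\varepsilon\big(1+e^{(C_\varepsilon-c_\varepsilon k)t_k}\big),$$
which is bounded in $k$. Off $\mathcal G_k$, use $\|q(t)\|\le Ct$ and (12). We obtain $\sup_k\mathbb E\|q(t_k)\|^2<\infty$.

*Conclusion.* Sum (10) over the slots before $T$ that lie in epochs where $\mathcal G_k$ holds, and take expectations. Each full or partial epoch leaves a boundary term of at most $C_\varepsilon$, and there are $o(T)$ epochs. By (12), the remaining epochs make a finite total contribution to expected time, cost and backlog. Hence (10) and (11) give the same long-run bounds as before. ∎

## 6. Proof of Theorem 3

Part (a) uses central-limit fluctuations, in the spirit of [6]. Part (b) uses rare runs of states, in the spirit of [7, 8].

Fix a policy with $\bar f\le f^*+\varepsilon$ and $\bar q=B<\infty$. Let
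$$E_n(t)=\sum_{i=t}^{t+n-1}e(i)\ge0 .$$
By (4), $\overline{E_n}\le n\varepsilon$. Summing (3) gives, for every $\gamma\ge0$,
$$E_n(t)\ge\sum_{i=t}^{t+n-1}\big[g_{S(i)}(\gamma)-g_{S(i)}(\gamma^*)\big]-(\gamma-\gamma^*)\cdot\big(q(t+n)-q(t)\big). \tag{13}$$

**(a)** Take $\gamma$ from (N) at $u=\varepsilon$. Put $\rho=\omega(\varepsilon)$ and $\xi_s=[g_s(\gamma)-g_s(\gamma^*)]/\rho$. Then
$$|\xi_s|\le\delta\sqrt r,\qquad\pi\xi\ge-\varepsilon/\rho,\qquad\operatorname{Var}_\infty(\xi)\ge\sigma^2 .$$
Since $E_n(t)\ge0$, inequality (13) implies
$$\frac{E_n(t)}\rho\ge\Big(\sum_{i=t}^{t+n-1}\xi_{S(i)}\Big)^+-\|q(t)\|_1-\|q(t+n)\|_1 .$$
Take expectations and average over $t$. The law of $S(t)$ tends to $\pi$, so
$$2B\ge\mathbb E_\pi\Big(\sum_{i<n}(\xi_{S(i)}-\pi\xi)\Big)^+-\frac{2n\varepsilon}\rho .$$

With $\zeta=Z\xi$, we have the decomposition
$$\sum_{i<n}(\xi_{S(i)}-\pi\xi)=\mathcal M_n+\zeta_{S(0)}-\zeta_{S(n)},\qquad\mathcal M_n=\sum_{i<n}\big[\zeta_{S(i+1)}-(P\zeta)_{S(i)}\big]. \tag{14}$$
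Here $|\zeta_s|\le\kappa\delta\sqrt r$. Under $\pi$, the process $\mathcal M_n$ is a mean-zero martingale with stationary increments, bounded independently of $\varepsilon$. Therefore $\mathbb E\mathcal M_n^2=n\operatorname{Var}_\infty(\xi)\ge n\sigma^2$, and Azuma's inequality gives $\mathbb E\mathcal M_n^4\le Cn^2$. By Hölder's inequality,
$$\mathbb E\mathcal M_n^+=\tfrac12\mathbb E|\mathcal M_n|\ge\frac{(\mathbb E\mathcal M_n^2)^{3/2}}{2(\mathbb E\mathcal M_n^4)^{1/2}}\ge c_1\sqrt n$$
for a constant $c_1>0$. Thus, for every $n\ge1$,
$$2B\ge c_1\sqrt n-C-2n\varepsilon/\rho .$$

Let $x=c_1\rho/(4\varepsilon)$. If $x\ge1$, choose $n=\lfloor x\rfloor^2$ to get $2B\ge c_1\lfloor x\rfloor/2-C$, which is the claim. If $x<1$, the claim holds trivially for a large enough $C$.

**(b)** Take $\gamma$ and the cycle from (L). Let $p$ be the smallest positive entry of $P$.

From any state, the chain can reach the cycle in a bounded number of steps and then follow it. So there are constants $c_2,C_2>0$ such that, given any history through slot $t$, the sum in (13) is at least $c_2n-C_2$ with conditional probability at least $p^n$. Since $0\le\gamma\le\gamma^*$ and $q(t+n)\ge0$, on that event
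$$E_n(t)\ge c_2n-C_2-\|\gamma^*\|\,\|q(t)\|_1 .$$

Choose
$$n=\big\lceil\big(1+C_2+\|\gamma^*\|(2B+1)\big)/c_2\big\rceil .$$
Then $\mathbb E\,E_n(t)\ge p^n\Pr\{\|q(t)\|_1\le2B+1\}$. By Markov's inequality, the lower time average of this last probability is at least $1/2$. Hence $n\varepsilon\ge p^n/2$.

Since $n\le2^n$, we get $2\varepsilon\ge(p/2)^n$, so $n\ge c\log(1/\varepsilon)-C$. As $n\le C(B+1)$, the claim follows. ∎

## 7. Remaining proofs and examples

**Proof of Corollary 4.** If $\omega(u)=\Theta(u^\alpha)$, direct integration gives $\Psi(\varepsilon)=O(\varepsilon^{\alpha-1})$ for $\alpha<1$ and $\Psi(\varepsilon)=O(\log(1/\varepsilon))$ for $\alpha=1$. Theorems 2 and 3 then match.

For arbitrary $\omega$, split the integral at $\varepsilon$ and use the monotonicity of $\omega(u)$ and of $\omega(u)/u$. This gives
$$\Psi(\varepsilon)\le\frac{\omega(\varepsilon)}\varepsilon\big(1+\log(1/\varepsilon)\big).$$
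Theorem 3(a) now gives the last assertion.

If the data are compact subanalytic, then $g$, $G$ and $\omega$ are defined from them by first-order formulas. They are therefore definable in the o-minimal structure $\mathbb R_{\rm an}$. Every positive function of one variable definable in this structure is asymptotic to $cu^\alpha$ as $u\downarrow0$, for some rational $\alpha$ [18]. The bounds $u/\delta\le\omega(u)\le\omega(1)$ force $0\le\alpha\le1$. ∎

The subanalytic case includes finite action sets, piecewise polynomial data, and rate curves such as $\log(1+x)$ on bounded intervals.

**Proof of Proposition 5.** Ordinary Backpressure minimizes $f+w\cdot d$ with $w=q/V$. Since the action sets are finite, there is $\rho_0>0$ such that $\|w-\gamma^*\|_\infty\le\rho_0$ implies both of the following:

- every minimizing action at $w$ is also a minimizing action at $\gamma^*$;
- $w_j\ge\gamma_j^*/2$ for all $j$.

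For large $V$, the second property gives $q_j\ge\delta$ whenever $\gamma_j^*>0$, so $\gamma^*\cdot\Delta q=\gamma^*\cdot d$. The first property then gives $e(t)=0$.

Theorems 2 and 3 of [1] (the latter from [2]) state that $\bar q=O(V)$ and that, under (S), the time-average probability of $\|q-V\gamma^*\|_\infty>x$ is at most $Ce^{-cx}$, with constants independent of $V$. Take $x=\rho_0V$. Since $e(t)\le C$ always, (4) gives $\bar f-f^*\le Ce^{-cV}$. ∎

**When (N) holds.** Suppose $S=(S',a)$, where the exogenous arrival vectors $a(t)$ are i.i.d., independent of $S'$, and have nonsingular covariance. Suppose $a$ enters the model only as an additive term in $A$. Then $g_s(\gamma)-g_s(\gamma^*)$ equals $(\gamma-\gamma^*)\cdot a$ plus a function of $S'$. The two asymptotic variances add, so (N) holds for any topology and any costs.

**When (L) holds.** Suppose costs are nonnegative, and some state $s$ with $P_{ss}>0$ has an action with $f+\gamma^*\cdot d<0$. A typical case is a state with no arrivals in which transmitting is strictly worthwhile at the optimal prices. Then (L) holds with $\gamma=0$.

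**Every exponent occurs.** Take one queue with i.i.d. Bernoulli$(1/2)$ arrivals.

- Let service $x\in[0,1]$ cost $x+|x-\frac12|^k$, where $k\ge1$. Then $G(\gamma)=\max_{|v|\le1/2}\{(\gamma-1)v-|v|^k\}$, so $\alpha=1-1/k$. Condition (N) holds, and $B^*(\varepsilon)=\Theta(\varepsilon^{-1/k})$.
- Let service be $0$ or $1$, at an independent i.i.d. price equal to $1$ with probability $1/4$ and to $2$ otherwise. The successive slopes of $g$ are $\frac12,\frac14,-\frac12$, so (S) holds with $\gamma^*=2$. The state with no arrival and price $1$ gives (L). Thus, under the hypotheses of [1], the $O(\log V)$ bound of Theorem 1 cannot be improved by any policy.
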